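\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}_{\rm Pl}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ee}{e^+e^-}

\begin{document}

\begin{center}
{\Large Collider Limits on Large Space Dimensions\\[4pt] of Arbitrary Shape}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\begin{center} ABSTRACT \end{center}
The collider limits on large extra dimensions are derived for a square torus. In this letter, we prove lower bounds on graviton emission that hold for every smooth unwarped compactification obeying the null energy condition, whatever its topology and the sizes of its cycles. The monojet bound extends to warped spaces, with conditions imposed only within a distance $L$ of our brane. At leading order in QCD, for a stated class of parton densities, the monojet cross section in every bin is at least 96\% ($n=2$) to 79\% ($n=6$) of its flat-space value, up to an explicit $1/L$ correction. The ATLAS results then give $M_D>11.0$ to $5.7$ TeV independently of the geometry. The factor that rescales these limits is within 3\% of the best possible.
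\end{quotation}

\bigskip

The weak scale lies sixteen orders of magnitude below the Planck scale. Arkani-Hamed, Dimopoulos, and Dvali \cite{ADD} suggested that this ratio reflects the large volume of $n$ extra dimensions. In their picture, the Standard Model (SM) is confined to a brane, gravity spreads through the whole space, and the true gravitational scale $M_D$ may be within reach of accelerators.

Mirabelli, Perelstein, and Peskin \cite{MPP} and Giudice, Rattazzi, and Wells \cite{GRW} showed how to test this idea with events in which a photon or a jet recoils against an escaping graviton. The limits of Ref.~\cite{MPP} were 1 TeV or less in $M_D$. The strongest limits from this signature now come from the ATLAS monojet search \cite{ATLAS}, which gives $M_D>11.2$ TeV for $n=2$ and $M_D>5.9$ TeV for $n=6$. CMS finds similar values \cite{CMS}.

All of these numbers assume a flat torus with equal radii. Other choices can change the graviton spectrum greatly \cite{KMST,Dienes,GPS}. Leblond \cite{Leblond} compared the emission rates for a torus and a sphere and found that they differ little. Giudice, Plehn, and Strumia \cite{GPS} argued that collider rates are insensitive to any distortion which affects only the infrared. The mathematical form of this argument is the local Weyl law \cite{Hormander}, and it requires the space to look flat over many graviton wavelengths. It does not cover a brane near a short cycle, a narrow neck, or a region of large curvature, all of which the Einstein equations allow. De Luca, Tomasiello, and collaborators \cite{DLT} have used energy conditions to bound graviton masses in general compactifications. A bound on emission needs more, since the rate also depends on the wavefunctions at the position of the brane.

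In this paper, we bound the rate itself. We first use the heat equation estimate of Li and Yau \cite{LY} to control the gravitons that couple to the brane. For a process with a sharp threshold in the graviton mass, such as $\ee\to\gamma+({\rm missing})$, this leaves room for a substantial suppression, and we show that the suppression can occur. We then prove that the cross section for $pp\to{\rm jet}+({\rm missing})$ depends on the graviton mass in a special way that almost removes this freedom. The result is Eq.~(\ref{main}). It does not raise the limit for the square torus. It extends that limit, nearly unchanged, to all of the spaces described below.

\medskip
{\bf Conventions.} As in Ref.~\cite{MPP}, we treat the brane as thin and rigid, neglect its backreaction, and use the linearized Einstein coupling to the SM energy-momentum tensor. We take $n\ge2$ and write $\nu=n/2$. The background is
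\begin{equation}
ds^2=e^{2A(y)}\left(\eta_{\mu\nu}dx^\mu dx^\nu+g_{ij}(y)\,dy^idy^j\right),\qquad A(y_0)=0,
\end{equation}
where $y_0$ is the position of the brane. Distances, gradients, and $\Ric$ refer to $g_{ij}$. Set $W=(n+2)A$. Whatever matter supports the background, the spin-2 modes satisfy \cite{spin2}
\begin{equation}
-\Lap\psi_k=m_k^2\psi_k,\qquad \Lap=\nabla^2+\nabla W\cdot\nabla,\qquad
\int d^ny\sqrt g\,e^W\psi_k\psi_l=\delta_{kl}.
\end{equation}
At any distant boundary or singularity, $\Lap$ is defined by its quadratic form, so that its heat kernel is positive. We define $R$ and $M_D$ by
\begin{equation}
\int d^ny\sqrt g\,e^W=(2\pi R)^n,\qquad \Mbar^2=(8\pi G_N)^{-1}=M_D^{n+2}R^n .
\end{equation}
The scale used in Ref.~\cite{MPP} is $M=2^{1/(n+2)}M_D$.

Let $\lambda=m^2$, and let $F(\lambda)/\Mbar^2$ be the cross section, after cuts, for one graviton of mass $m$ coupled with strength $1/\Mbar$. The mode $k$ has this coupling multiplied by $(2\pi R)^{\nu}\psi_k(y_0)$. The total rate is therefore
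\begin{equation}
\sigma=\frac{(2\pi)^n}{M_D^{n+2}}\int F\,d\mu,\qquad
d\mu=\sum_k\psi_k(y_0)^2\,\delta(\lambda-m_k^2)\,d\lambda .
\label{rate}
\end{equation}
Emission of other bulk fields can only add to it. The standard prediction, which we call $\sigma_0$, follows on replacing $\mu$ by the flat measure
\begin{equation}
d\mu_0=\frac{\lambda^{\nu-1}\,d\lambda}{(4\pi)^\nu\,\Gamma(\nu)} .
\end{equation}

For a null vector $\ell=(1,0,0,0,e)$, with $e$ a unit internal vector, the Ricci tensor of the full spacetime is
\begin{equation}
R_{MN}\ell^M\ell^N=(\Ric-\nabla\nabla W)(e,e)+\frac{(e\cdot\nabla W)^2}{n+2}.
\label{null}
\end{equation}
The null energy condition makes this nonnegative. We need less. Our only geometric assumption is that the closed ball of radius $L$ about $y_0$ is compact, contains no boundary or singularity, and satisfies
\begin{equation}
|\nabla A|\le 1/L,\qquad R_{MN}\ell^M\ell^N\ge-1/L^2 .
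\label{hyp}
\end{equation}
The ball may have any topology, and there is no upper bound on its curvature. Outside it, the space may contain throats or sources of negative tension. A smooth compact unwarped space that obeys the null energy condition has $\Ric\ge0$ and satisfies (\ref{hyp}) for all $L$. We refer to this case as $L=\infty$. It includes tori of every shape, spheres, Calabi--Yau manifolds, and their products. Some condition like (\ref{hyp}) is necessary, since strong warping or strong negative curvature can lift all massive modes above the collider energy \cite{KMST,GPS}.

\medskip
{\bf The graviton spectrum.} Define
\begin{equation}
Z(t)=\int e^{-t\lambda}\,d\mu,\qquad \Delta=\frac{3n+1}{L},\qquad \delta(t)=\Delta\sqrt{t/\nu}.
\end{equation}
We will show that, whenever $\delta(t)\le1/5$,
\begin{equation}
-\frac{Z'(t)}{Z(t)}\le\frac{\nu}{t}\,(1+\delta)^2,\qquad
Z(t)\ge(4\pi t)^{-\nu}\,e^{-\nu(4\delta+\delta^2)} .
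\label{LY}
\end{equation}
For $L=\infty$ these are results of Li and Yau \cite{LY} and of Cheeger and Yau \cite{CY}. Local versions with a drift term are also known \cite{XDLi}. We need explicit constants, so we carry out the Li--Yau argument for our case.

Put $w=(n+2)/L$ and $K=(n+3)/L^2$. By (\ref{null}) and (\ref{hyp}), we have $|\nabla W|\le w$ and $\Ric-\nabla\nabla W\ge-K$ in the ball. We use the Bochner identity
\begin{equation}
\tfrac12\Lap|\nabla f|^2-\nabla f\cdot\nabla\Lap f=|\nabla\nabla f|^2+(\Ric-\nabla\nabla W)(\nabla f,\nabla f).
\label{bochner}
\end{equation}
Applied to the distance $\rho$ from $y_0$, it gives $\partial_\rho\Lap\rho\le K-(\nabla^2\rho)^2/(n-1)$. Hence $\partial_\rho(\rho^2\Lap\rho)\le n-1+2w\rho+K\rho^2$, and so
\begin{equation}
1+\rho\,\Lap\rho\le 7n/3+3\qquad(\rho\le L).
\label{comp}
\end{equation}

Let $e^{f(y,t)}$ be the heat kernel of $\Lap$ with source at $y_0$, taken at time $t+\epsilon$. Then $f(y_0,t)=\ln Z(t+\epsilon)$ and $f_t=\Lap f+Y$, where $Y=|\nabla f|^2$. With $\Box=\Lap+2\nabla f\cdot\nabla-\partial_t$, Eq.~(\ref{bochner}) gives
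\begin{equation}
\Box f_t=0,\qquad \Box Y\ge(\nabla^2f)^2/\nu-2KY .
\label{box}
\end{equation}
For the moment, let $\delta$ be any constant in $(0,1/5]$. Set $\kappa=1+\delta$ and
\begin{gather}
Q=Y-\kappa f_t-H,\qquad H=\nu\kappa^2V+\frac{\kappa^2w^2}{2\delta},\qquad V=\frac1t+\frac{2K}{\delta}+\chi,\nonumber\\
\chi(\rho)=\frac{BL^2}{(L^2-\rho^2)^2},\qquad B=24+\frac{16\nu\kappa^2}{\delta}.
\end{gather}
We claim that $Q\le0$. Since $Q\to-\infty$ as $t\to0$ or $\rho\to L$, the claim can fail only if $Q$ has a positive maximum on some interval $0<t\le T$. At that point $\Box Q\le0$. (If it lies on the cut locus, we replace $\rho$ by Calabi's smooth upper barrier \cite{Calabi}.) Because $Q>0$ there,
\begin{equation}
-\kappa\nabla^2f\ge\kappa\left(Y-f_t-w\sqrt Y\right)\ge H+\delta Y-\kappa w\sqrt Y\ge\nu\kappa^2V+\tfrac12\delta Y .
\end{equation}
Inserting this in (\ref{box}) gives $\Box Y\ge\nu\kappa^2V^2+\delta\chi Y$. We also have
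\begin{equation}
\Box H=\nu\kappa^2\left(\Lap\chi+2\nabla f\cdot\nabla\chi+\frac1{t^2}\right)
\le\nu\kappa^2\left(\Lap\chi+\frac1{t^2}+\frac{\nu\kappa^2\chi'^2}{\delta\chi}\right)+\delta\chi Y .
\end{equation}
We subtract and use $V^2>t^{-2}+\chi^2$. The result is
\begin{equation}
\frac{\Box Q}{\nu\kappa^2}>\chi^2-\Lap\chi-\frac{\nu\kappa^2\chi'^2}{\delta\chi}
=\frac{BL^2}{(L^2-\rho^2)^3}\left[B-4(1+\rho\,\Lap\rho)\right].
\end{equation}
The right side is positive, by (\ref{comp}) and $B\ge24+32n$. This contradiction proves the claim.

At $y_0$, the claim gives $-f_t\le H/\kappa$. Letting $\epsilon\to0$ and using $\delta\le1/5$, we find
\begin{equation}
-\frac{Z'}{Z}\le\kappa\left(\frac\nu t+\frac{7.26\,n^2+7.4\,n+2}{\delta L^2}\right)
\le\kappa\left(\frac\nu t+\frac{\Delta^2}{\delta}\right).
\end{equation}
The choice $\delta=\delta(t)$ yields the first inequality in (\ref{LY}). The second follows by integration from $t=0$, where $(4\pi t)^\nu Z\to1$.

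The two inequalities can be used together. For any $z>0$,
\begin{equation}
\int\left(1-\frac{t\lambda}{z}\right)e^{-t\lambda}\,d\mu\ \ge\ (4\pi t)^{-\nu}e^{-\nu(4\delta+\delta^2)}\left(1-\frac{\nu(1+\delta)^2}{z}\right),
\label{test}
\end{equation}
provided that the last factor is nonnegative. The integrand is negative at large mass. It can therefore be placed underneath a cross section that vanishes beyond a kinematic limit, as in the one-sided approximations of Tauberian theory.

\medskip
{\bf Electron-positron collisions.} For this reaction, we take $L=\infty$. The unpolarized cross section for $\ee\to\gamma G$, with $c=\cos\theta$ and $x=m^2/s$, is \cite{MPP,GRW}
\begin{equation}
\frac{dF}{dc}=\frac{\alpha_{\rm em}}{16(1-x)}\left[(1+c^2)(1+x^4)+\frac{1-3c^2+4c^4}{1-c^2}\,x(1+x^2)+6c^2x^2\right].
\end{equation}
Every term is nonnegative, so this is at least $\alpha_{\rm em}(1+c^2)/16$. A cut $E_\gamma>E_0$ selects $\lambda<\Lambda=s-2\sqrt s\,E_0$. In (\ref{test}), choose $z=\nu+1$ and $t=z/\Lambda$. The integrand is then at most 1 for $\lambda<\Lambda$ and at most 0 elsewhere. Thus
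\begin{equation}
\frac{\mu([0,\Lambda))}{\mu_0([0,\Lambda))}\ \ge\ \frac{\Gamma(\nu+1)}{(\nu+1)^{\nu+1}}=0.250\ ,\ 0.074\ ,\ 0.023
\label{count}
\end{equation}
for $n=2,4,6$. For $|\cos\theta|<c_0$, we obtain
\begin{equation}
\sigma(\ee\to\gamma+{\rm missing})\ \ge\ \frac{\alpha_{\rm em}(3c_0+c_0^3)}{24\,(\nu+1)^{\nu+1}}\,\frac{(\pi\Lambda)^\nu}{M_D^{n+2}} .
\end{equation}

The small numbers in (\ref{count}) reflect a real effect. Consider a torus whose momentum lattice has minimal length $\sqrt\Lambda$ and packing density $D$. Only the zero mode is counted, and the ratio in (\ref{count}) equals $1/(2^nD)$. For the lattices $A_2$, $D_4$, and $E_6$ \cite{CS}, this is $0.276$, $0.101$, and $0.042$. A large volume does not remove the effect. With one very long circle and $n-1$ circles of radius $1/\sqrt\Lambda$, the ratio is $2\Gamma(\nu+1)/\pi^\nu$, which is $0.39$ for $n=6$. A bound close to $\sigma_0$ must therefore rely on a smooth dependence of $F$ on the mass.

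\medskip
{\bf Proton-proton collisions.} At a hadron collider, the parton densities provide this smoothness. For an integer $b\ge0$, let $\Cl_b$ be the set of functions on $x>0$ of the form
\begin{equation}
\varphi(x)=\int(X-x)_+^b\,d\pi(X),\qquad d\pi\ge0 ,
\end{equation}
where the subscript denotes the positive part. These are the multiply monotone functions of Williamson \cite{Williamson}. We need three properties.

(i) $\Cl_b$ is closed under positive sums and under shifts $x\to x+j$ with $j\ge0$. It contains $(X-x)_+^{b'}$ for every real $b'\ge b$, by the beta function integral.

(ii) $\Cl_b$ is closed under multiplication by a completely monotone function $E$, that is, one with $(-d/dx)^kE\ge0$ for all $k$. Indeed, $(-d/dx)^{b+1}$ applied to $E(x)(X-x)_+^b$ is a positive measure by the Leibniz rule, and Taylor's formula then gives the representation. An example is $E=(x+j)^{-a}$ with $a,j\ge0$.

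(iii) If $\varphi_1\in\Cl_a$ and $\varphi_2\in\Cl_b$, then $\int dq\,q^a\varphi_1(\zeta/q)\varphi_2(q)$ belongs to $\Cl_{a+b+1}$ as a function of $\zeta$. This follows from
\begin{equation}
\int_0^\infty dq\,(Xq-\zeta)_+^a\,(X'-q)_+^b=\frac{a!\,b!}{(a+b+1)!}\,\frac{(XX'-\zeta)_+^{a+b+1}}{X^{b+1}} .
\end{equation}

Write $\varphi_i(x)$ for $x$ times the density of parton $i$, and $\varphi_\Sigma$ for the sum over all quarks and antiquarks. For the gluon-initiated channels, we assume
\begin{equation}
\varphi_g\in\Cl_5,\qquad \varphi_\Sigma\in\Cl_2 .
\label{pdf1}
\end{equation}
By (i) and (ii), this allows any positive combination of the familiar forms $x^{-a}(1-x)^b$ with $a\ge0$, with $b\ge5$ for the gluon and $b\ge2$ for the quarks. The counting rules give $b=5$ and $b=3$, and evolution to TeV scales increases these exponents \cite{BNR}. To include $q\bar q$ annihilation, we assume for each flavor that
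\begin{equation}
\varphi_q\in\Cl_2,\qquad \varphi_{\bar q}\in\Cl_5,\qquad \varphi_g-\tfrac83\varphi_{\bar q}\in\Cl_5 .
\label{pdf2}
\end{equation}
Departures from these forms are treated below.

Fix the transverse momentum $p$ and rapidity $\eta$ of the jet. Let $S$ be the square of the collider energy, $y_G$ the graviton rapidity, and $m_T^2=\lambda+p^2$. The parton momentum fractions are
\begin{equation}
x_{1,2}=j_{1,2}+q_{1,2},\qquad j_{1,2}=\frac{p\,e^{\pm\eta}}{\sqrt S},\qquad q_{1,2}=\frac{m_T\,e^{\pm y_G}}{\sqrt S}.
\end{equation}
Define $\alpha=j_1/x_1$, $\beta=j_2/x_2$, $\bar\alpha=1-\alpha$, and $\bar\beta=1-\beta$. Then $\alpha$ and $\beta$ are $-\hat u/\hat s$ and $-\hat t/\hat s$, with $\alpha\beta=p^2/\hat s$ and $1-\alpha-\beta=m^2/\hat s$. In these variables, the leading-order cross sections of Refs.~\cite{MPP,GRW} become
\begin{equation}
\frac{dF}{dp^2\,d\eta}=\frac{\alpha_s}{p^2}\sum_{i,i'}\int dy_G\ C_{ii'}\,h_{ii'}\ \varphi_i(x_1)\,\varphi_{i'}(x_2),
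\end{equation}
with $C_{gg}=3/16$, $C_{qg}=1/96$, $C_{q\bar q}=1/36$, and
\begin{align}
h_{gg}&=\tfrac12\left[\bar\alpha^4+\bar\beta^4+(\alpha+\beta)^4\right],\nonumber\\
h_{qg}&=\left[\beta\bar\beta+\alpha(3+\bar\beta)\right]\left[\bar\beta^2+(\alpha+\beta)^2\right],\label{hs}\\
h_{q\bar q}&=\left(\bar\alpha\bar\beta+3\alpha\beta\right)\left(\bar\alpha^2+\bar\beta^2\right).\nonumber
\end{align}
These compact forms follow from Eq.~(A.9) of Karg {\it et al.}\ \cite{Karg}. In $h_{qg}$, the quark or antiquark is parton 1. The other ordering is obtained by $\alpha\leftrightarrow\beta$.

Consider a single monomial $\alpha^i\beta^l\bar\beta^k$, with $\varphi_1\in\Cl_a$, $\varphi_2\in\Cl_b$, and $k\le a+1$. By (i) and (ii), the factor $\alpha^i\varphi_1(j_1+q_1)$ is in $\Cl_a$ as a function of $q_1$. The remaining factor is
\begin{equation}
\beta^l\bar\beta^k\varphi_2=q_2^{a+1}\left[\frac{j_2^l\,\varphi_2(j_2+q_2)}{q_2^{a+1-k}\,(j_2+q_2)^{l+k}}\right],
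\end{equation}
and the bracket is in $\Cl_b$ as a function of $q_2$. We have $|dy_G|=dq_2/q_2$ and $q_1q_2=m_T^2/S$. By (iii), the contribution of the monomial is in $\Cl_{a+b+1}$ as a function of $m_T^2$, and so also as a function of $\lambda$. The same holds with the two protons exchanged.

Now apply this rule to (\ref{hs}). The function $h_{gg}$ is a positive sum of such monomials and their mirror images, with $k\le4$, so it contributes to $\Cl_{11}\subset\Cl_8$. The function $h_{qg}$ is a positive sum with $k\le3$, so it contributes to $\Cl_{2+5+1}=\Cl_8$. The function $h_{q\bar q}$ is not of this form, but its negative terms cancel against the quark-gluon channel:
\begin{equation}
h_{q\bar q}+h_{qg}=\bar\beta\left[1+\bar\beta^2+\beta(\beta^2+\bar\beta^2)\right]+3\alpha(1+\beta)\left(\beta+\alpha\bar\beta+\alpha^2\right).
\end{equation}
This is again a positive sum with $k\le3$. For each quark flavor in proton 1, we regroup the partons of proton 2 as
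\begin{equation}
\tfrac1{96}\,\varphi_g\,h_{qg}+\tfrac1{36}\,\varphi_{\bar q}\,h_{q\bar q}
=\tfrac1{96}\left(\varphi_g-\tfrac83\varphi_{\bar q}\right)h_{qg}+\tfrac1{36}\,\varphi_{\bar q}\left(h_{q\bar q}+h_{qg}\right).
\end{equation}
Under (\ref{pdf2}), both terms contribute to $\Cl_8$.

We take the factorization scale to be $p$, as ATLAS does. The coupling $\alpha_s$ may be evaluated at $p$ or, with one-loop running, at the ATLAS scale $\sqrt{p\,m_T}$. In the second case, $1/\alpha_s$ is positive and has a completely monotone derivative in $\lambda$. Then $\alpha_s$ is completely monotone, and (ii) applies. Finally, we integrate over $p$ and $\eta$ with any nonnegative acceptance. We conclude that, in every bin of the search,
\begin{equation}
F(\lambda)=\int\left(1-\frac\lambda\Lambda\right)_+^8d\pi(\Lambda),\qquad d\pi\ge0 .
\label{mix}
\end{equation}

It remains to place the integrand of (\ref{test}) under each term of (\ref{mix}). Let $\Psi(u)=u-\ln(1+u)$, and choose positive $u$ and $v$ with
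\begin{equation}
\sqrt8\,v\le u<8v,\qquad \Psi(u)\le8\Psi(v).
\label{uv}
\end{equation}
Set $\tau=(8v-u)(1+v)/v$ and $z=(8v-u)(1+u)/u$. Then
\begin{equation}
(1-x)_+^8\ \ge\ (1-\tau x/z)\,e^{-\tau x}\qquad\mbox{for all }x\ge0 .
\label{minor}
\end{equation}
To see this, note that the right side is nonpositive beyond $x_0=z/\tau<1$. For $x<x_0$, let $P(x)$ be the logarithm of the ratio of the two sides. Its second derivative, $(x_0-x)^{-2}-8(1-x)^{-2}$, changes sign at most once, from negative to positive. At $\xi=v/(1+v)$, we find
\begin{equation}
P(\xi)=8\Psi(v)-\Psi(u)\ge0,\qquad P'(\xi)=0,\qquad \xi^2P''(\xi)=u^2-8v^2\ge0 .
\end{equation}
Thus $P\ge0$ on the interval where it is convex. Since $P(0)=0$, it is nonnegative at both ends of the interval where it is concave, and hence throughout.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cc|cc|cc|cc}
$n$ & $v$ & $u$ & $\Psi(u)$ & $8\Psi(v)$ & $\tau$ & $z$ & $c_n$ & $c_n^{1/(n+2)}$\\ \hline\hline
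2 & 0.40 & 1.37 & 0.5071 & 0.5082 & 6.405 & 3.166 & 0.961 & 0.990\\
3 & 0.55 & 1.98 & 0.8881 & 0.8940 & 6.820 & 3.642 & 0.928 & 0.985\\
4 & 0.70 & 2.64 & 1.3480 & 1.3550 & 7.189 & 4.081 & 0.888 & 0.980\\
5 & 0.90 & 3.58 & 2.0583 & 2.0652 & 7.642 & 4.631 & 0.841 & 0.975\\
6 & 1.05 & 4.33 & 2.6566 & 2.6573 & 7.946 & 5.010 & 0.791 & 0.971\\ \hline
\end{tabular}
\end{center}
\caption{Parameters satisfying (\ref{uv}), and the constants $c_n$ of (\ref{cn}). The values of $u$ and $v$ are exact. The last two columns are rounded down.}
\label{constants}
\end{table}

Our choices are listed in Table~\ref{constants}. Each has $z\ge\nu+2$ and $\tau<\nu+9$. Put $x=\lambda/\Lambda$ in (\ref{minor}) and $t=\tau/\Lambda$ in (\ref{test}). If $3n\delta<1$, then $\delta<1/5$, and the right side of (\ref{test}) is at least
\begin{equation}
(4\pi t)^{-\nu}\left(1-\frac\nu z\right)\left[1-\nu\left(5\delta+\tfrac32\delta^2\right)\right]
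\ge(4\pi t)^{-\nu}\left(1-\frac\nu z\right)(1-3n\delta).
\end{equation}
The flat integral of $(1-\lambda/\Lambda)_+^8$ is $(\Lambda/4\pi)^\nu\,8!/\Gamma(\nu+9)$. Therefore
\begin{gather}
\int\left(1-\frac\lambda\Lambda\right)_+^8d\mu\ \ge\ c_n\,(1-3n\delta)\int\left(1-\frac\lambda\Lambda\right)_+^8d\mu_0 ,\label{one}\\
c_n=\frac{\Gamma(\nu+9)}{8!\;\tau^\nu}\left(1-\frac\nu z\right).\label{cn}
\end{gather}
If $3n\delta\ge1$, Eq.~(\ref{one}) holds trivially. With the flat weight in (\ref{one}), the mean of $m^2$ is $\nu\Lambda/(\nu+9)<\nu/t$. By Jensen's inequality, the mean of $1/m$ exceeds $\sqrt{t/\nu}=\delta/\Delta$. We may thus replace $\delta$ by $\Delta/m$ inside the flat integral, and then integrate over $d\pi(\Lambda)$. This proves that
\begin{equation}
\sigma\ \ge\ c_n\,\sigma_0\left[1-\frac{3n(3n+1)}{L}\left\langle\frac1m\right\rangle\right],
\label{main}
\end{equation}
where $\langle1/m\rangle$ is the average over the standard flat-space signal in the same bin.

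Equation~(\ref{main}) holds for every space satisfying (\ref{hyp}), at every collider energy, and for any cuts on the jet. It applies to the gluon-initiated channels under (\ref{pdf1}), and to the complete leading-order rate under (\ref{pdf1}) and (\ref{pdf2}). The correction term is small even for a small ball. For $\langle1/m\rangle=1$ TeV$^{-1}$ and $L=1$ fm, it is 0.008 for $n=2$ and 0.07 for $n=6$. A large square torus has $\sigma/\sigma_0\to1$, so $c_n$ cannot be replaced by any number above 1. The resulting factor $c_n^{1/(n+2)}$ in $M_D$ is thus within 3\% of optimal.

Fitted parton densities will not satisfy our conditions exactly. In particular, the valence shoulder of the $u$ quark can violate (\ref{pdf2}). This is easily allowed for, because the rate increases with each density. Choose any densities of the allowed form that lie below the true ones, dropping the annihilation channel if necessary. Let $r$ be the fraction of $\sigma_0$ that they reproduce. Applying (\ref{main}) to this part of the signal, we obtain, for the true densities,
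\begin{equation}
\sigma\ \ge\ c_n\,\sigma_0\left[r-\frac{3n(3n+1)}{L}\left\langle\frac1m\right\rangle\right].
\label{robust}
\end{equation}
The number $r$ depends only on $n$, the cuts, and the structure of the proton. We have not evaluated it for a global fit, but the limit on $M_D$ involves only its $(n+2)$th root. With all channels kept, $r\ge1/2$ even if every true density exceeds its model by 40\%.

Since $\sigma_0\propto M_D^{-(n+2)}$, these bounds rescale the ATLAS limits directly. The results are given in Table~\ref{limits}. The rescaling involves two approximations that are not part of the proof. We apply a leading-order ratio to the full ATLAS signal, and we regard a signal as excluded if it exceeds an excluded signal in every bin. Like the nominal ATLAS result, it also uses the effective graviton coupling at all parton energies.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{l|r|r|r|r|r}
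 & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n=6$\\ \hline\hline
$M_D$, square torus \cite{ATLAS} & 11.2 & 8.5 & 7.1 & 6.4 & 5.9\\ \hline\hline
$M_D$, any shape (a) & 11.0 & 8.3 & 6.9 & 6.2 & 5.7\\ \hline
$R$, any shape (a) & $4.0\cdot10^{-4}$ & $1.1\cdot10^{-8}$ & $5.4\cdot10^{-11}$ & $2.2\cdot10^{-12}$ & $2.6\cdot10^{-13}$\\ \hline
$M_D$, any shape (b) & 9.3 & 7.2 & 6.2 & 5.6 & 5.2\\ \hline
\end{tabular}
\end{center}
\caption{Lower limits on $M_D$ (in TeV) and upper limits on the volume radius $R$ (in cm), rescaled from the ATLAS 95\% confidence limits. Case (a) has $L=\infty$ and parton densities obeying (\ref{pdf1}) and (\ref{pdf2}). Case (b) allows the bracket in (\ref{robust}) to fall to $1/2$ in every bin, through the parton densities, a finite $L$, or both. Our entries are rounded toward the weaker limit.}
\label{limits}
\end{table}

\medskip
{\bf Conclusions.} We have derived bounds on missing-energy signals that do not require a choice of compactification. The null energy condition lets the geometry shift graviton couplings across a sharp mass threshold. It does not let the geometry reduce the smooth average measured in a monojet search by more than the factor $c_n$. Under the stated conditions on the parton densities, no smooth unwarped space obeying this energy condition can weaken the leading-order limit on $M_D$ by more than 3\%. A model that escapes the limit through its geometry must have strong warping, a violation of the null energy condition, or a singularity close to our brane. The same constants apply to future hadron colliders.

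\end{document}
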